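\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\Cin}{\mathbf C}
\newcommand{\Hp}{\mathbf H^p}
\newcommand{\hp}{\mathcal H^p}
\newcommand{\Ht}{\mathcal H_\vartheta(bD)}
\newcommand{\N}{\mathcal N}
\newcommand{\dee}{\partial}
\newcommand{\deebar}{\overline\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Approximation in Hardy spaces]{A short proof of the approximation theorem for Hardy spaces on strongly pseudo-convex domains of class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the functions holomorphic near $\bar D$ are dense in the Hardy space $\Hp(D)$, $1<p<\infty$, when $D\subset\Cn$ is a bounded, strongly pseudo-convex domain of class $C^2$. The proof uses no singular integrals, no globally holomorphic kernel, and no non-isotropic geometry.
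\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\Cn$ be a bounded, strongly pseudo-convex domain of class $C^2$. The subject of this note is the approximation theorem of Lanzani and Stein \cite[Theorem 10]{LS-H}: for $1<p<\infty$, the functions holomorphic in a neighborhood of $\bar D$ are dense in $\Hp(D)$. In the ball one proves this by dilation, and a dilation amounts, up to a constant factor, to adding a positive number to the denominator of the Cauchy kernel. We show that the same device works for $D$, even with a kernel that is holomorphic only near the diagonal.

\smallskip

The argument consists of three observations. Write $A(w,z)/g(w,z)^n$ for the explicit Cauchy-Fantappi\`e kernel built from the Levi polynomial. Let $F\in\Hp(D)$ have boundary values $f$, and put
$$
\Cin_tf(z)=\int\limits_{bD}f(w)\,\frac{A(w,z)}{(g(w,z)+t)^n}\,d\sigma(w),\qquad t>0 .
$$
This function is smooth near $\bar D$, and it tends to $F$ in $D$ as $t\to0$.

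\smallskip

First, adding $t$ to $g$ has almost the same effect as moving $z\in bD$ inward along the normal, and at the displaced point the integral just reproduces $F$. The two kernels differ by at most a multiple of
$$
\frac{t}{(|w-z|+\sqrt t\,)^{2n+1}},
$$
whose integral over $bD$ is bounded independently of $t$. So $\Cin_tf$ stays bounded in $L^p(bD)$.

\smallskip

Second, $\deebar\,\Cin_tf$ extends to a fixed neighborhood of $\bar D$, where it is within $O(t)$ of a smooth form that vanishes on $D$. H\"ormander's $L^2$ estimate therefore suffices to make $\Cin_tf$ holomorphic, at a cost of $O(\sqrt t\,)$ in the supremum norm.

\smallskip

Third, the corrected functions are bounded in $\Hp(D)$ and converge to $F$ pointwise. Thus $f$ lies in their weak closure, and for a linear subspace the weak closure is the norm closure.

\medskip

We compare this with the earlier approaches.
\begin{itemize}
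\item The proof in \cite{LS-H} starts from a globally holomorphic Cauchy kernel, and from the $L^p$ and H\"older regularity of its boundary transform. These come from \cite[Part I]{LS-S}, where the $L^p$ bound rests on the $T(1)$ theorem. One then approximates twice, passing through the H\"older class.
\item[]
\item Uniform approximation is due to Henkin \cite{He}, Kerzman \cite{K} and Lieb \cite{Li}; see the survey \cite{FFW}. Versions for $\Hp$ go back to Stout \cite{St} and Beatrous \cite{B}. (These two papers are cited from memory, with no claim about their exact hypotheses.) The classical schemes translate $F$ locally and do not need singular integrals. They either patch the translates by solving $\deebar$ with estimates up to the boundary, or first split $F$ into pieces by a partition of unity and a globally holomorphic reproducing kernel. The pieces are controlled by non-isotropic integral estimates: the Euclidean bound for the commutators that arise is $|w-z|^{1-2n}$, which is not integrable on $bD$.
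\end{itemize}
In the proof below $F$ is not localized and no holomorphic reproducing kernel is constructed. In particular there is no $\deebar$-problem with parameters, no Hefer division and no homotopy formula. The only lower bound for $g$ that is needed is the one Taylor's formula gives for its real part. Apart from the basic facts on boundary values of $\Hp$ functions, we quote only the Cauchy-Fantappi\`e formula and H\"ormander's theorem, and none of these results involves strong pseudo-convexity.

\smallskip

Several ingredients are borrowed. The local kernel, and the extension by zero of its $\deebar_z$ across the diagonal, are those of Kerzman and Stein \cite{KS}, in the $C^2$ form used in \cite{LS-B} and \cite{LS-C}. Shifted denominators and their relation to normal displacement are also familiar; see \cite{KS}, \cite{LS-B} and the Appendix of \cite{LS-H}. Correcting an almost holomorphic function by $L^2$ estimates on a thin neighborhood is the method of H\"ormander and Wermer \cite{HW}. What we add is the remark that a Euclidean estimate already bounds the shifted integrals on $\Hp$, and that one may then correct the single function $\Cin_tf$ instead of the kernel.

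\smallskip

Section \ref{S:prelim} fixes notation and states the quoted results. Section \ref{S:main} contains the proof of the approximation theorem (Theorem \ref{T:main}). In Section \ref{S:further}, which is not needed for that proof, one more estimate gives convergence in norm, the case $p=1$, and uniform approximation. Two elementary inequalities are verified in the Appendix.

\section{Preliminaries}\label{S:prelim}

We write $\langle a,b\rangle=\sum a_jb_j$ for $a,b\in\Cn$, and $\|\cdot\|_p$ for the norm of $L^p(bD,d\sigma)$, where $\sigma$ is surface measure. Implied constants depend only on $D$, on $p$, and on the auxiliary choices that are fixed once and for all.

\subsection{Nearby domains}
Choose a defining function $\rho\in C^2(\Cn)$ for $D$ that is strictly plurisubharmonic near $bD$, positive outside $\bar D$, and constant outside a large ball. For small $t\geq0$ set
$$
D_t=\{\rho<-t\},\qquad \Omega_t=\{\rho<t\},
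$$
so that $D_0=\Omega_0=D$. Each $\Omega_t$ is pseudo-convex, and there are $c_1,c_2>0$ such that, for small $t>0$,
\begin{equation}\label{E:nbhd}
\{z:\dist(z,\bar D)<c_1t\}\ \subset\ \Omega_t\ \subset\ \{z:\dist(z,\bar D)<c_2t\}.
\end{equation}

The field $\nu=\nabla\rho/|\nabla\rho|^2$ is of class $C^1$ near $bD$. Viewed as a vector in $\Cn$ it satisfies $\langle2\dee\rho,\nu\rangle=1$, where $\dee\rho=(\dee\rho/\dee z_j)_j$. Let $\Phi_t$ be the flow of $-\nu$. It maps $bD$ diffeomorphically onto $bD_t$, it tends to the identity in $C^1$ as $t\to0$, and
\begin{equation}\label{E:flow}
\Phi_t(z)=z-t\,\nu(z)+O(t^2),\qquad z\in bD .
\end{equation}

\subsection{Hardy spaces}
For $1\leq p<\infty$, the space $\Hp(D)$ consists of the holomorphic $F$ whose $L^p$ norms on the surfaces $bD_t$ stay bounded as $t\to0^+$. We use the following facts, valid on all bounded $C^2$ domains; see \cite{S}, in particular Theorem 10 and its corollary. Each $F\in\Hp(D)$ has non-tangential limits $\dot F$ almost everywhere, and
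$$
\|F\|_{\Hp(D)}\approx\|\dot F\|_p\approx\|\N(F)\|_p ,
$$
where $\N(F)$ is the non-tangential maximal function. The boundary functions $\dot F$ form a closed subspace $\hp(bD)$ of $L^p(bD)$.

By \eqref{E:flow}, $\Phi_t(z)$ approaches $z$ non-tangentially, and $|F\circ\Phi_t|\leq\N(F)$ on $bD$ for small $t>0$. Hence, using dominated convergence,
\begin{equation}\label{E:push}
\|F\circ\Phi_t\|_p\lesssim\|\dot F\|_p\qquad\mbox{and}\qquad\|F\circ\Phi_t-\dot F\|_p\to0 .
\end{equation}

\subsection{Two classical tools}
The first is the Cauchy-Fantappi\`e formula; see \cite[Chapter IV]{R}, or \cite[Basic Property 1 and Proposition 2]{LS-C} for the regularity stated here.

\smallskip

{\em Let $V$ be a bounded $C^1$ domain and $z\in V$. Let $G$ be a $\Cn$-valued $C^1$ map near $bV$ with $\langle G(w),w-z\rangle\neq0$ on $bV$, and put $\eta=\sum G_j\,dw_j$. If $F$ is holomorphic near $\bar V$, then}
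\begin{equation}\label{E:CF}
F(z)=\frac1{(2\pi i)^n}\int\limits_{w\in bV}F(w)\,\frac{\eta\wedge(\deebar_w\eta)^{n-1}}{\langle G(w),w-z\rangle^n}.
\end{equation}

The second is H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}; the solution is smooth by interior ellipticity.

\smallskip

{\em Let $\Omega\subset\Cn$ be bounded and pseudo-convex, and let $\alpha$ be a smooth, square integrable, $\deebar$-closed $(0,1)$-form on $\Omega$. Then there is $u\in C^\infty(\Omega)$ with
\begin{equation}\label{E:Hor}
\deebar u=\alpha,\qquad\|u\|_{L^2(\Omega)}\leq C\|\alpha\|_{L^2(\Omega)},
\end{equation}
where $C$ depends only on an upper bound for the diameter of $\Omega$.}

\smallskip

We combine this with an elementary inequality, proved in the Appendix: if $u$ is smooth in the ball $B$ with center $z$ and radius $r$, then
\begin{equation}\label{E:interior}
|u(z)|\lesssim r^{-n}\|u\|_{L^2(B)}+r\sup_B|\deebar u| .
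\end{equation}

\section{The shifted Cauchy integral}\label{S:main}

\subsection{A locally holomorphic kernel}
Choose $0<c\leq1$ so that the complex Hessian $L_w$ of $\rho$ satisfies $L_w(\xi)\geq3c|\xi|^2$ for $w\in bD$ and $\xi\in\Cn$. Write $\rho_{jk}=\dee^2\rho/\dee w_j\dee w_k$, choose $a_{jk}\in C^\infty(\Cn)$ with $\sum|a_{jk}-\rho_{jk}|\leq c$ on $bD$, and put
$$
P_j(w,z)=2\frac{\dee\rho}{\dee w_j}(w)-\sum_ka_{jk}(w)(w_k-z_k).
$$
For $w\in bD$ and $\xi=w-z$, Taylor's formula reads
$$
\rho(z)=-2\Re\langle\dee\rho(w),\xi\rangle+\Re\sum_{j,k}\rho_{jk}(w)\xi_j\xi_k+L_w(\xi)+o(|\xi|^2),
$$
uniformly in $w$. So there is $\mu>0$ such that $\Re\langle P,\xi\rangle\geq c|\xi|^2-\rho(z)$ when $|\xi|\leq2\mu$. Let $\chi=\chi(w-z)$ be a smooth function with values in $[0,1]$, equal to $1$ for $|w-z|\leq\mu$ and to $0$ for $|w-z|\geq2\mu$. Define
$$
G(w,z)=\chi\,P(w,z)+(1-\chi)(\bar w-\bar z),\qquad g(w,z)=\langle G(w,z),w-z\rangle .
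$$
Then
\begin{equation}\label{E:Re}
\Re g(w,z)\geq c|w-z|^2-\max\{\rho(z),0\},\qquad w\in bD,\ z\in\Cn .
\end{equation}

The map $G$ is of class $C^1$ in $w$. With $\eta=\sum G_j\,dw_j$, write the restriction of $(2\pi i)^{-n}\eta\wedge(\deebar_w\eta)^{n-1}$ to $bD$ as $A(w,z)\,d\sigma(w)$. Both $A$ and $g$ are smooth in $z$, with all $z$-derivatives continuous on $bD\times\Cn$, and both are holomorphic in $z$ where $|w-z|<\mu$. For small $t\geq0$ and $f\in L^1(bD)$ we set
$$
C_t(w,z)=\frac{A(w,z)}{(g(w,z)+t)^n},\qquad
\Cin_tf(z)=\int\limits_{bD}f(w)\,C_t(w,z)\,d\sigma(w).
$$
By \eqref{E:Re} the denominator does not vanish for $z\in\Omega_t$, so $\Cin_tf\in C^\infty(\Omega_t)$.

\begin{Prop}\label{P:repr}
Suppose $F\in\Hp(D)$ and $f=\dot F$. Then
$$
F(z)=\Cin_0f(z)=\lim_{t\to0^+}\Cin_tf(z),\qquad z\in D .
$$
\end{Prop}

\begin{proof}
Fix $z\in D$. By \eqref{E:Re}, $g(\cdot,z)$ has no zeros near $bD$, so \eqref{E:CF} applies with $V=D_t$ for small $t>0$. Pull the integral back to $bD$ by $\Phi_t$. The kernel is a continuous form near $bD$ and $\Phi_t$ tends to the identity in $C^1$, so the pulled-back kernels converge uniformly to $C_0(\cdot,z)\,d\sigma$. With \eqref{E:push} this gives the first equality. The second holds because $C_t(\cdot,z)\to C_0(\cdot,z)$ uniformly on $bD$.
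\end{proof}

\subsection{Comparing the shift with a normal displacement}
The following lemma is the main point of the proof.

\begin{Lem}\label{L:compare}
For $w,z\in bD$ and small $t>0$,
$$
|C_t(w,z)-C_0(w,\Phi_t(z))|\ \lesssim\ \frac{t}{|g(w,z)+t|^{n+1/2}}\ \lesssim\ \frac{t}{(|w-z|+\sqrt t\,)^{2n+1}} .
$$
\end{Lem}

\begin{proof}
Put $z'=\Phi_t(z)$, $a=g(w,z)+t$ and $b=g(w,z')$. By \eqref{E:Re},
\begin{equation}\label{E:a}
|w-z|+\sqrt t\ \lesssim\ |a|^{1/2}\ \lesssim\ 1,
\end{equation}
which gives the second inequality.

For the first, write $g(w,\zeta)=\langle2\dee\rho(w),w-\zeta\rangle+R(w,\zeta)$. The remainder $R$ is smooth in $\zeta$, and it is a quadratic form in $w-\zeta$ when $|w-\zeta|<\mu$. Hence $|\nabla_\zeta R|\lesssim|w-\zeta|$ for $\zeta$ in a fixed ball containing $\bar D$, and
$$
g(w,z')-g(w,z)=\langle2\dee\rho(w),z-z'\rangle+O(t|w-z|+t^2).
$$
Now $z-z'=t\nu(z)+O(t^2)$ and $\langle2\dee\rho(w),\nu(z)\rangle=1+O(|w-z|)$. Therefore
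$$
b-a=O(t|w-z|+t^2)=O(t|a|^{1/2}).
$$
Thus $b/a=1+O(t|a|^{-1/2})$. By \eqref{E:a} this error term is $O(\sqrt t\,)$, hence small, and so $a^{-n}-b^{-n}=O(t|a|^{-n-1/2})$. Finally,
$$
C_t(w,z)-C_0(w,z')=\frac{A(w,z)-A(w,z')}{a^n}+A(w,z')\,(a^{-n}-b^{-n}).
$$
The first term is $O(t|a|^{-n})$, so by \eqref{E:a} both terms are $O(t|a|^{-n-1/2})$.
\end{proof}

\begin{Prop}\label{P:bound}
If $f\in\hp(bD)$, then $\|\Cin_tf\|_p\lesssim\|f\|_p$, uniformly for small $t>0$.
\end{Prop}

\begin{proof}
Let $f=\dot F$. For $z\in bD$, Proposition \ref{P:repr} at the point $\Phi_t(z)\in D$ gives
\begin{equation}\label{E:diff}
\Cin_tf(z)-F(\Phi_t(z))=\int\limits_{bD}f(w)\big[C_t(w,z)-C_0(w,\Phi_t(z))\big]\,d\sigma(w).
\end{equation}
A Euclidean ball of radius $r$ meets $bD$ in a set of measure $O(r^{2n-1})$. Splitting according to the size of $|w-z|+\sqrt t$, we get
$$
\int\limits_{bD}\frac{t\,d\sigma(w)}{(|w-z|+\sqrt t\,)^{2n+1}}\ \lesssim\ \sum_{k\geq0}\frac{t\,(2^k\sqrt t\,)^{2n-1}}{(2^k\sqrt t\,)^{2n+1}}\ =\ \sum_{k\geq0}4^{-k}.
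$$
The integrand is symmetric in $w$ and $z$. So Lemma \ref{L:compare} and Schur's test yield $\|\Cin_tf-F\circ\Phi_t\|_p\lesssim\|f\|_p$, and \eqref{E:push} completes the proof.
\end{proof}

\subsection{Restoring holomorphicity}
We now correct the function $\Cin_tf$. The $\deebar$-equation will be solved on a neighborhood of $\bar D$ that shrinks much more slowly than $\Omega_t$.

\begin{Prop}\label{P:correct}
Suppose $f\in\hp(bD)$. For each small $t>0$ there is a function $F_t$, holomorphic in $\Omega_t$, such that
$$
\sup_{\bar D}|F_t-\Cin_tf|\ \lesssim\ \sqrt t\;\|f\|_1 .
$$
\end{Prop}

\begin{proof}
We may assume $\|f\|_1=1$. Fix a small $s_0$ with $0<s_0\leq c\mu^2/8$. For $w\in bD$, $z\in\Omega_{s_0}$ and $0\leq t\leq s_0$, define
$$
\beta_t(w,z)=
\begin{cases}
\deebar_zC_t(w,z)&\mbox{if }|w-z|>\mu/2,\\
0&\mbox{if }|w-z|<\mu .
\end{cases}
$$
In the first region $\Re g\geq c\mu^2/8$ by \eqref{E:Re}. On the overlap the two definitions agree, since $C_t$ is holomorphic in $z$ there. Thus $\beta_t$ is $\deebar_z$-closed and smooth in $(z,t)$, and each of its derivatives in these variables is uniformly bounded. The same is then true of
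$$
\alpha_t(z)=\int\limits_{bD}f(w)\,\beta_t(w,z)\,d\sigma(w),\qquad z\in\Omega_{s_0},
$$
and we have $\alpha_t=\deebar\,\Cin_tf$ on $\Omega_t$.

By Proposition \ref{P:repr}, $\Cin_0f$ is holomorphic in $D$. So $\alpha_0=0$ on $D$, and by continuity all derivatives of $\alpha_0$ vanish on $\bar D$. Taylor's formula and \eqref{E:nbhd} now give, for small $s>0$,
$$
|\alpha_t|\leq|\alpha_t-\alpha_0|+|\alpha_0|\lesssim t+s^{2n}\qquad\mbox{on }\Omega_s .
$$
Take $s=t^{1/(2n)}$, so that $\Omega_t\subset\Omega_s$. By \eqref{E:Hor} there is $u_t\in C^\infty(\Omega_s)$ with $\deebar u_t=\alpha_t$ and $\|u_t\|_{L^2(\Omega_s)}\lesssim t$. For $z\in\bar D$ we apply \eqref{E:interior} with $r=c_1s$ and find
$$
|u_t(z)|\lesssim s^{-n}t+st\lesssim\sqrt t .
$$
The function $F_t=\Cin_tf-u_t$ has the required properties.
\end{proof}

\subsection{Density in $\hp(bD)$}
As in \cite{LS-H}, let $\Ht$ be the space of restrictions to $bD$ of functions holomorphic near $\bar D$; the neighborhood may depend on the function.

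\begin{Thm}\label{T:main}
Let $D\subset\Cn$ be a bounded, strongly pseudo-convex domain of class $C^2$, and let $1<p<\infty$. Then $\Ht$ is dense in $\hp(bD)$. Equivalently, the functions holomorphic near $\bar D$ are dense in $\Hp(D)$.
\end{Thm}

\begin{proof}
Let $M\subset\hp(bD)$ be the closure of $\Ht$ in $L^p(bD)$. Being a closed linear subspace, $M$ is weakly closed.

Take $f=\dot F\in\hp(bD)$, and let $f_t\in\Ht$ be the restriction of $F_t$ to $bD$. By Propositions \ref{P:bound} and \ref{P:correct} the $f_t$ are bounded in $L^p(bD)$. Since this space is reflexive, there is a sequence $t_k\to0$ along which they converge weakly to some $h\in M$. Write $h=\dot H$ with $H\in\Hp(D)$. For each $z\in D$ the function $C_0(\cdot,z)$ is bounded, so Propositions \ref{P:repr} and \ref{P:correct} give
$$
H(z)=\Cin_0h(z)=\lim_k\Cin_0f_{t_k}(z)=\lim_kF_{t_k}(z)=\lim_k\Cin_{t_k}f(z)=F(z).
$$
Hence $f=h\in M$.
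\end{proof}

\section{Further results}\label{S:further}

The assumption $p>1$ was used only for weak compactness. It can be dropped if we also take the imaginary part of $g$ into account, through the standard bound
\begin{equation}\label{E:volume}
\sigma\{w\in bD:\ |g(w,z)|<r\ \mbox{ or }\ |g(z,w)|<r\}\lesssim r^n,\qquad z\in bD,\ r>0,
\end{equation}
which is proved in the Appendix.

\begin{Prop}\label{P:norm}
Suppose $1\leq p<\infty$, $F\in\Hp(D)$ and $f=\dot F$. The functions $F_t$ of Proposition \ref{P:correct} satisfy
\begin{equation}\label{E:rate}
\|F_t-F\circ\Phi_t\|_p\lesssim\sqrt t\;\|f\|_p .
\end{equation}
In particular $F_t\to F$ in $\Hp(D)$, and Theorem \ref{T:main} holds for $p=1$ as well. If $F$ is continuous on $\bar D$, then $F_t\to F$ uniformly on $\bar D$.
\end{Prop}

\begin{proof}
On $bD\times bD$ we have $\Re g\geq0$, so $|g+t|\geq\max\{|g|,t\}$. By \eqref{E:volume}, the integral of $t\,|g+t|^{-n-1/2}$ in either variable is at most a multiple of
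$$
\sum_{k\geq0}t\,(2^kt)^{-n-1/2}(2^kt)^n\lesssim\sqrt t .
$$
Lemma \ref{L:compare}, Schur's test applied to \eqref{E:diff}, and Proposition \ref{P:correct} now give \eqref{E:rate}, and convergence follows from \eqref{E:push}. If $F$ is continuous on $\bar D$, the same argument gives \eqref{E:rate} in the supremum norm, while $F\circ\Phi_t\to f$ uniformly on $bD$. The maximum principle finishes the proof.
\end{proof}

The last assertion recovers the theorem of Henkin, Kerzman and Lieb.

\section{Appendix}

\subsection{Proof of inequality \eqref{E:interior}}
The fundamental solution $E$ of the Laplacian on $\Cn$ satisfies $|\nabla E(\zeta)|\lesssim|\zeta|^{1-2n}$. For $v\in C_c^\infty(\Cn)$ we have $v=E*\Delta v=4\sum_j(\dee E/\dee\zeta_j)*(\dee v/\dee\bar\zeta_j)$, and so
$$
|v(z)|\lesssim\int\limits_{\Cn}|\deebar v(\zeta)|\,|\zeta-z|^{1-2n}\,dV(\zeta).
$$
Take $v=\psi u$, where $\psi\in C_c^\infty(B)$ has values in $[0,1]$, equals $1$ for $|\zeta-z|\leq r/2$, and satisfies $|\nabla\psi|\lesssim1/r$. The term $\psi\,\deebar u$ contributes $O(r\sup_B|\deebar u|)$. The term $u\,\deebar\psi$ contributes $O(r^{-2n}\int_B|u|\,dV)$, which is $O(r^{-n}\|u\|_{L^2(B)})$ by the Cauchy-Schwarz inequality. \qed

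\subsection{Proof of inequality \eqref{E:volume}}
We may assume that $r$ is small. Both $g(w,z)$ and $-g(z,w)$ equal $\langle2\dee\rho(z),w-z\rangle+O(|w-z|^2)$. Together with \eqref{E:Re}, this shows that on the set in question
$$
|w-z|^2\lesssim r\qquad\mbox{and}\qquad|\langle\dee\rho(z),w-z\rangle|\lesssim r .
$$
Choose unitary coordinates $(w',w_n)$ centered at $z$ in which $\dee\rho(z)$ is a positive multiple of $(0,\dots,0,1)$. Within a fixed distance of $z$, the boundary is a graph of bounded slope over the plane $\Re w_n=0$. Our set projects into $\{|w'|\lesssim\sqrt r,\ |\Im w_n|\lesssim r\}$, which has measure $O(r^n)$. \qed

\end{document}
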